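\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{On quasi-infinite divisibility on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability distribution is quasi-infinitely divisible if its characteristic function is a quotient of two infinitely divisible characteristic functions. Lindner, Pan and Sato proved that a distribution on the integers has this property precisely when its characteristic function has no zeroes, and they identified its drift and its quasi-L\'evy measure. We give a short self-contained proof of their theorem, which uses neither the Wiener-L\'evy theorem nor Banach algebras. The characteristic function of the tail of the distribution is replaced by a free variable. This makes the logarithm smooth, so that it expands into an absolutely convergent double series, and putting the tail back turns the series into the quasi-L\'evy measure. Short proofs of their denseness theorem and of the hard part of their moment criterion follow.
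\end{abstract}

\maketitle

\section{Introduction}

If the L\'evy measure in the L\'evy-Khintchine formula is allowed to take negative values, one obtains the quasi-infinitely divisible distributions. They occur in the work of Linnik \cite{Linnik} and Cuppens \cite{Cuppens} on factorisation, were named in \cite{LiSa}, and were studied systematically by Lindner, Pan and Sato \cite{LPS}. The central result of \cite{LPS} is that on the integers an obvious necessary condition, the absence of zeroes of the characteristic function, is also sufficient. The purpose of this note is to prove that result from the first facts about Fourier series and power series.

We begin with the definition. A \emph{L\'evy measure} is a measure on $\bR\setminus\{0\}$ with respect to which $\min\{1,x^2\}$ is integrable.

\begin{defn}
A distribution $\mu$ on $\bR$ is \emph{quasi-infinitely divisible} if there are $a,\gamma\in\bR$ and a difference $\nu$ of two L\'evy measures such that, for all $z\in\bR$,
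\begin{equation}\label{eq-LK}
\wh\mu(z)=\exp\Big(\ri\gamma z-\frac{az^2}{2}+\int_\bR\big(\re^{\ri zx}-1-\ri zx\one_{[-1,1]}(x)\big)\,\nu(\di x)\Big).
\end{equation}
We call $a$ the \emph{Gaussian variance} and $\nu$ the \emph{quasi-L\'evy measure} of $\mu$.
\end{defn}

Here $\nu$ is evaluated on Borel sets bounded away from zero, and the triplet $(a,\nu,\gamma)$ is determined by $\mu$, see \cite[Exercise 12.2]{Sato}. When $\nu$ is finite, the integrand in \eqref{eq-LK} may be replaced by $\re^{\ri zx}-1$. The constant which then takes the place of $\gamma$ is the \emph{drift} of $\mu$.

For a distribution on $\bZ$, the difficulty is to show that the logarithm of $\wh\mu$, after removal of a linear term, has absolutely summable Fourier coefficients. The proofs known to us do this in two stages. The first is the Wiener-L\'evy theorem, or Gelfand theory, for the Banach algebra of absolutely convergent Fourier series. This does not apply at once, because there may be no branch of the logarithm on the range of $\wh\mu$. In a second stage, due to Calder\'on, Spitzer and Widom \cite{CSW}, one therefore approximates the logarithm by a trigonometric polynomial $q$ and passes to $\re^{-q}\wh\mu$. This is the route of \cite[Thm.~8.1]{LPS}, where a further approximation by finitely supported distributions shows that the coefficients are real. It is also the route of Berger and Lindner \cite{BL} on $\bZ^d$, on whose theorem Alexeev and Khartov \cite{AK} build for general discrete laws. A concise recent version for unimodular functions, based on Gelfand theory and the spectral radius formula, is given by Ohrysko \cite[Lems.~2.1, 2.2]{Ohrysko}.

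The first stage has elementary proofs, and we borrow from them the idea of splitting a Fourier series into a smooth partial sum $s$ and a small remainder. Newman \cite{Newman} proves Wiener's theorem in this way by estimating the norms of the powers of $1/s$; see also Mashreghi \cite{Mashreghi} for a proof of L\'evy's theorem by power series. Closest to our argument is the proof in Zygmund \cite[Ch.~VI, \S5]{Zygmund}, where a holomorphic function of $s(z)+\rho\re^{\ri t}$ is integrated against a Cauchy kernel and the result is estimated in the norm of the algebra.

The proof below has only one stage. We write $\mu=\mu_0+\eps\sigma$ with $\mu_0$ finitely supported and $\sigma$ a distribution, and regard $\wh\sigma(z)$ as an independent variable $w$. The logarithm of $\wh{\mu_0}(z)+\eps w$ is defined by one explicit formula, so no question of branches arises and the second stage disappears. It is smooth, and so, up to the linear term, it is an absolutely convergent series in the monomials $\re^{\ri jz}w^n$. For $w=\wh\sigma(z)$ every such monomial is a characteristic function. Hence the norm estimates of the first stage disappear as well.

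Section \ref{S2} contains the theorem and its complete proof. Sections \ref{S3} and \ref{S4} are not needed for it; they show that the results of \cite{LPS} on denseness and on moments also have short proofs. Theorem numbers in \cite{LPS} refer to the arXiv version of January 2017.

Throughout, $\bN_0=\{0,1,2,\ldots\}$, $\delta_x$ is the Dirac measure at $x$, and $\Log$ is the principal branch of the logarithm. For a finite complex measure $\beta$ we write $|\beta|$ for its total variation, $\wh\beta(z)=\int\re^{\ri zx}\,\beta(\di x)$ for its Fourier transform and $\beta^{\ast n}$ for its convolution powers, with $\beta^{\ast0}=\delta_0$. Periodic always means $2\pi$-periodic, and smooth means infinitely differentiable in the real sense.

\section{Distributions on the integers}\label{S2}

Recall that a characteristic function $\wh\mu$ without zeroes has a \emph{distinguished logarithm}, the unique continuous $g\colon\bR\to\bC$ with $g(0)=0$ and $\re^g=\wh\mu$ (e.g.\ \cite[Lem.~7.6]{Sato}). Besides this we need only the following standard expansion.

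\begin{lem}\label{lem-series}
Let $G(z,w)$ be smooth on $\bR\times\{w\in\bC\colon|w|<2\}$, periodic in $z$ and holomorphic in $w$. Then there are $c_{j,n}\in\bC$ with $\sum_{j,n}|c_{j,n}|<\infty$ and
\begin{equation}\label{eq-series}
G(z,w)=\sum_{j\in\bZ,\,n\in\bN_0}c_{j,n}\,\re^{\ri jz}w^n,\qquad z\in\bR,\ |w|\le1.
\end{equation}
\end{lem}

\begin{proof}
By Cauchy's formula, the $n$'th Taylor coefficient of $G(z,\cdot)$ at $0$ is $\frac1{2\pi}\int_0^{2\pi}G(z,\re^{\ri t})\re^{-\ri nt}\,\di t$. As a smooth periodic function of $z$, it is the sum of its Fourier series, whose coefficients are
$$
c_{j,n}=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}G(z,\re^{\ri t})\,\re^{-\ri(jz+nt)}\,\di t\,\di z.
$$
Integrating by parts twice in each variable shows that $(1+j^2)(1+n^2)|c_{j,n}|$ is bounded. So the $c_{j,n}$ are absolutely summable, and \eqref{eq-series} is the Taylor series of $G(z,\cdot)$.
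\end{proof}

We can now prove \cite[Thm.~8.1]{LPS} in full.

\begin{thm}[Lindner, Pan and Sato]\label{thm-main}
A distribution $\mu$ on $\bZ$ is quasi-infinitely divisible if and only if $\wh\mu$ has no zeroes. Suppose that this is so, and let $g$ be the distinguished logarithm of $\wh\mu$. Then $k=g(2\pi)/(2\pi\ri)$ is an integer, $\wt g(z)=g(z)-\ri kz$ is periodic, and the Fourier coefficients $b_n$ of $\wt g$ are real and absolutely summable, with
\begin{equation}\label{eq-bn}
b_n=\frac kn+\frac1{2\pi}\int_0^{2\pi}\re^{-\ri nz}g(z)\,\di z,\qquad n\ne0.
\end{equation}
The distribution $\mu$ has Gaussian variance $0$, drift $k$ and the finite quasi-L\'evy measure $\nu=\sum_{n\in\bZ\setminus\{0\}}b_n\delta_n$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq-LK} never vanishes, so the condition is necessary. Assume now that $\wh\mu$ has no zeroes. Since $\wh\mu$ is periodic, the continuous function $g(z+2\pi)-g(z)$ has values in $2\pi\ri\bZ$ and is therefore constant. Thus $k\in\bZ$ and $\wt g$ is periodic. The function $\overline{g(-z)}$ is also a distinguished logarithm of $\wh\mu$, so $\wt g(-z)=\overline{\wt g(z)}$ and the $b_n$ are real. Formula \eqref{eq-bn} follows from $\int_0^{2\pi}z\re^{-\ri nz}\,\di z=2\pi\ri/n$.

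Let $m=\min|\wh\mu|>0$ and choose a finite set $F\subset\bZ$ with $\eps:=\mu(\bZ\setminus F)\le m/3$. Write $\mu=\mu_0+\eps\sigma$, where $\mu_0$ is the restriction of $\mu$ to $F$ and $\sigma$ is a distribution on $\bZ$ (take $\sigma=\delta_0$ if $\eps=0$). Define
\begin{equation}\label{eq-G}
G(z,w)=\wt g(z)+\Log\Big(1+\frac{\eps\,(w-\wh\sigma(z))}{\wh\mu(z)}\Big),\qquad z\in\bR,\ |w|<2.
\end{equation}
The fraction has modulus less than $1$. Hence $G$ is continuous, periodic in $z$ and holomorphic in $w$, and it satisfies
\begin{equation}\label{eq-key}
G(z,\wh\sigma(z))=\wt g(z),\qquad \re^{G(z,w)}=\re^{-\ri kz}\big(\wh{\mu_0}(z)+\eps w\big).
\end{equation}
The last expression is smooth, because $F$ is finite. A continuous logarithm of a smooth function is smooth, being locally its composition with a holomorphic branch of the logarithm. So Lemma \ref{lem-series} applies to $G$.

Putting $w=\wh\sigma(z)$ in \eqref{eq-series}, we get
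\begin{equation}\label{eq-beta}
\wt g=\wh\beta,\qquad\text{where}\qquad\beta=\sum_{j\in\bZ,\,n\in\bN_0}c_{j,n}\,\delta_j\ast\sigma^{\ast n}.
\end{equation}
Here $\beta$ is a finite complex measure on $\bZ$, since every $\delta_j\ast\sigma^{\ast n}$ is a distribution on $\bZ$ and $\sum|c_{j,n}|<\infty$. Termwise integration of $\wt g(z)=\sum_n\beta(\{n\})\re^{\ri nz}$ gives $b_n=\beta(\{n\})$, so the $b_n$ are absolutely summable. Finally $\wt g(0)=0$, whence
$$
\wh\mu(z)=\exp\Big(\ri kz+\sum_{n\ne0}b_n(\re^{\ri nz}-1)\Big),\qquad z\in\bR.
$$
This is the asserted representation.
\end{proof}

\begin{cor}\label{cor-lattice}
Let $r\in\bR$ and $s>0$. A distribution on $r+s\bZ$ whose characteristic function has no zeroes is quasi-infinitely divisible, with Gaussian variance $0$ and finite quasi-L\'evy measure.
\end{cor}

\begin{proof}
The characteristic function is $\re^{\ri rz}\wh\mu(sz)$ for a distribution $\mu$ on $\bZ$. By Theorem \ref{thm-main}, it equals $\exp\big(\ri(r+sk)z+\sum_{n\neq0}b_n(\re^{\ri snz}-1)\big)$.
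\end{proof}

\begin{rem}
(a) The coefficients $c_{j,n}$ have a probabilistic meaning. If $X$ has distribution $\mu$, then the vector $(X\one_F(X),\one_{\bZ\setminus F}(X))$ takes finitely many values and has characteristic function $\wh{\mu_0}(z)+\eps\re^{\ri t}$. By \eqref{eq-key} and $G(0,1)=0$, the $c_{j,n}$ with $(j,n)\ne(0,0)$ form its quasi-L\'evy measure on $\bZ^2$. Formula \eqref{eq-beta} says that $\nu$ is obtained from this measure by replacing each unit step in the second coordinate by an independent sample from $\sigma$. When $F$ is a single point, \eqref{eq-beta} is the series found by Cuppens \cite[Thm.~4.3.7]{Cuppens} for distributions with a dominating atom.

(b) The proof carries over to $\bZ^d$. Take $k\in\bZ^d$ with coordinates $g(2\pi e_l)/(2\pi\ri)$, where $e_l$ is the $l$'th unit vector, read $kz$ and $jz$ as inner products, and replace $1+j^2$ by $\prod_l(1+j_l^2)$ in Lemma \ref{lem-series}. This gives the representation of Berger and Lindner \cite[Thm.~3.2]{BL}.
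\end{rem}

\section{Denseness}\label{S3}

In \cite[Thm.~4.1]{LPS}, denseness is proved by translating the roots of a polynomial and checking that its coefficients stay positive. If the roots are dilated instead, positivity is automatic.

\begin{thm}[Lindner, Pan and Sato]
Every distribution on $\bR$ is a weak limit of quasi-infinitely divisible distributions with Gaussian variance $0$ and finite quasi-L\'evy measure.
\end{thm}

\begin{proof}
For any random variable $X$, the variables $L^{-1}\lfloor LX\rfloor\one_{[-L,L]}(X)$ converge to $X$ as $L\to\infty$. Since weak convergence is metrisable, it suffices to approximate a finitely supported distribution $\mu=\sum_na_n\delta_{n/L}$. Let $P(u)=\sum_na_nu^n$. For $t>0$ the distribution
$$
\mu_t=\frac1{P(t)}\sum_na_nt^n\delta_{n/L}
$$
has characteristic function $P(t\re^{\ri z/L})/P(t)$. As $P$ has finitely many zeroes in $\bC\setminus\{0\}$, Corollary \ref{cor-lattice} applies to $\mu_t$ for all but finitely many $t$. Moreover $\mu_t\to\mu$ weakly as $t\to1$.
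\end{proof}

\section{Moments}\label{S4}

By \cite[Thm.~8.10]{LPS}, a quasi-infinitely divisible distribution on $\bZ$ and the total variation of its quasi-L\'evy measure integrate the same submultiplicative functions of subexponential growth. The hard implication, from $\mu$ to $|\nu|$, is derived there from the weighted Wiener-L\'evy theorem of Bhatt and Dedania \cite{BD}. It can be read off from \eqref{eq-beta} instead.

\begin{thm}[Lindner, Pan and Sato]
Let $\mu$ be a quasi-infinitely divisible distribution on $\bZ$ with quasi-L\'evy measure $\nu$. Let $h\colon\bZ\to(0,\infty)$ satisfy $h(x+y)\le Bh(x)h(y)$ for some $B>0$ and all $x,y\in\bZ$, and suppose that $n^{-1}\log h(n)\to0$ as $|n|\to\infty$. If $\int h\,\di\mu<\infty$, then $\int h\,\di|\nu|<\infty$.
\end{thm}

\begin{proof}
Passing to $Bh$, we may take $B=1$. In the proof of Theorem \ref{thm-main}, choose $F$ so large that also
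$$
\eta:=\eps\int h\,\di\sigma=\int_{\bZ\setminus F}h\,\di\mu\le m/3.
$$
The function $P(u)=\sum_{n\in F}\mu(\{n\})u^n$ satisfies $|P|\ge m-\eps\ge2m/3$ on the unit circle. Hence $|P|\ge m/2$ on an annulus $1/R\le|u|\le R$ with $R>1$. Differentiating the second identity in \eqref{eq-key}, we obtain for $u=\re^{\ri z}$
$$
\partial_zG(z,0)=\ri u\frac{P'(u)}{P(u)}-\ri k,\qquad
\frac1{n!}\,\partial_w^nG(z,0)=\frac{(-1)^{n-1}\eps^n}{nP(u)^n},\quad n\ge1.
$$
The $j$'th Laurent coefficients in $u$ of these functions are $\ri jc_{j,0}$ and $c_{j,n}$, respectively. Cauchy's estimates on the annulus therefore give a constant $C$ with
$$
|c_{j,n}|\le CR^{-|j|}(2\eps/m)^n,\qquad j\in\bZ,\ n\in\bN_0,
$$
where $0^0=1$. The integral of $h$ with respect to $\delta_j\ast\sigma^{\ast n}$ is at most $h(j)(\int h\,\di\sigma)^n$, so \eqref{eq-beta} yields
$$
\int h\,\di|\nu|\le C\sum_{j\in\bZ}h(j)R^{-|j|}\sum_{n=0}^\infty(2\eta/m)^n.
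$$
The first series converges by the growth condition on $h$, and the second because $2\eta/m\le2/3$.
\end{proof}

\end{document}
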